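# Vertex-transitive polyhedra of higher genus: short proofs of Leopold's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leopold proved that the symmetry group of a vertex-transitive polyhedron of genus at least 2 acts simply transitively on the vertices, and that exactly one combinatorial type has tetrahedral symmetry. We give short proofs of both theorems that can be checked entirely by hand. We also determine all vertex-transitive tetrahedral realizations of this type.

## 1. Results and background

A *polyhedron* $P$ is a closed connected surface embedded in $\mathbb R^3$ and tiled face-to-face by finitely many plane simple polygons. It is *vertex-transitive* if its group of Euclidean symmetries is transitive on its vertex set $V$. Then $V$ lies on a sphere, which we centre at $0$, and so the faces are convex.

Let $T,O,I$ be the rotation groups of the Platonic solids. We take $T$ to consist of the cyclic shifts of coordinates combined with an even number of sign changes. For $X=(x,y,z)$ write $X'=(-x,-y,z)$. Given $a,b,c$, put
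$$A=(a,b,c),\qquad B=(b,c,a),\qquad C=(c,a,b).$$
Let $P(a,b,c)$ consist of the $T$-images of the four triangles
$$\{A,(-b,c,-a),C'\},\qquad \{A,B',(c,-a,-b)\},\qquad AA'C,\qquad ABB'.$$

**Theorem A.** *The symmetry group of a vertex-transitive polyhedron of genus at least 2 acts simply transitively on its vertices.*

**Theorem B.** *Up to signed permutations of the coordinates, the polyhedra of genus at least 2 on which $T$ acts vertex-transitively are exactly the $P(a,b,c)$ with*
$$0<a<b,\qquad b^2<ac.$$
*They all have the same combinatorial type, with genus 3, 12 vertices, 48 edges and 32 triangles, eight at each vertex. Their convex hulls are combinatorial snub tetrahedra, that is, icosahedra.*

By uniqueness, this type is the genus 3 example of Grünbaum and Shephard [2].

**Previous work.** Theorem A, and Theorem B without the exact parameter range, are Theorems 1.1 and 1.2 of Leopold [4]; see also her dissertation [3]. I know of no other proofs.

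For the first theorem, [4] lists the possible edges on the cuboctahedron, dodecahedron and icosidodecahedron. It also uses Heawood's bound, a theorem of Jungerman and Ringel, and Tucker's classification of the genera of symmetric surfaces [6].

For the second, [4] enumerates candidate maps and discards some by Tucker's theorem. Genus 6 is excluded by Schewe's computer-assisted theorem [5]. A last map is excluded by a sign analysis of sixteen determinants over four parameter regions. The surviving polyhedron is exhibited, with computer pictures, at $(a,b,c)=(1,2,6)$.

**What is new.**

- For Theorem A, we show that a vertex on a rotation axis forces the polyhedron to be star-shaped. No edge counts or genus bounds are needed.
- For Theorem B, we normalize the vertex instead of the map. A parity count and three identities replace the enumeration, the sign analysis and the theorems of Tucker and Schewe.
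- We prove embeddedness and obtain the exact parameter range. For example, $(1,2,5)$ already works.

Like [4], we start Theorem A from the following result. It is the only input beyond textbook facts.

> **Theorem** (Gévay, Schulte and Wills [1, Theorem 4.1]). The symmetry group of a vertex-transitive polyhedron of genus at least 2 is $T$, $O$ or $I$.

From [4] we keep four ideas: equivariant triangulation, the quotient map, the exclusion of star polygons among the edges, and the obstruction given by an axis piercing a face. The parity of axis crossings is used by Tucker [6]. The description by an inner and an outer shell appears in [1] for related polyhedra.

## 2. Proof of Theorem A

In this section $G\in\{T,O,I\}$ is a group of symmetries of a polyhedron $P$, transitive on $V$. The genus is arbitrary. Since $G$ consists of rotations and preserves the solid bounded by $P$, it preserves the orientation of $P$. Also $0\notin P$. Otherwise the irreducible group $G$ would preserve the line or plane spanned by the smallest cell containing $0$.

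**Lemma 1.** *Suppose the axis of $g\in G\setminus\{1\}$ meets $P$ at a point $x\notin V$. Then it crosses $P$ at $x$, and one of the following holds.*

1. *The point $x$ is interior to a face, which $g$ rotates in its own plane.*
2. *The point $x$ is the midpoint of an edge, and $g$ is a half-turn reversing that edge. The two faces at the edge lie strictly on opposite sides of the plane $\Pi$ spanned by the edge and $0$.*

*Proof.* If $x$ is interior to a face, then $g$ preserves that face and its orientation. This gives (1), and the axis is perpendicular to the face.

Otherwise $g$ preserves an edge through $x$. The edge does not lie on the axis, since it would then be a diameter and contain $0$. So $g$ is a half-turn exchanging its ends. As $g$ preserves orientation, it exchanges the two faces at the edge. Neither face lies in $\Pi$, since it would overlap its image. The plane $\Pi$ contains the axis, and $g$ exchanges its two sides. This gives (2) and the crossing. ∎

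**Lemma 2.** *If the vertex stabilizers are nontrivial, then every edge of $P$ is reversed by a half-turn in $G$ or is an edge of $\operatorname{conv}V$.*

*Proof.* Scale $V$ to the unit sphere. Let $vw$ be an edge reversed by no half-turn in $G$, and let $\theta\in(0,\pi)$ be the angle between $v$ and $w$.

An element of $G$ taking $v$ to $w$ has order $p\in\{3,4,5\}$. Its rotation angle is $2\pi/p$, because otherwise the images of $vw$ under its powers would form a pentagram.

Put $u=(v+w)/|v+w|$. A rotation taking $v$ to $w$ is a rotation about $v$ followed by the half-turn about $u$. As a unit quaternion it is $u(\cos\psi+v\sin\psi)$, with $\psi$ defined modulo $\pi$. Taking real parts shows that its angle $\omega\in(0,\pi]$ satisfies
$$\cos(\omega/2)=\cos(\theta/2)\,|\sin\psi|.$$
If $s=|G_v|$, the rotations of this kind in $G$ correspond to $s$ values of $\psi$ spaced $\pi/s$ apart.

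If $s\ge3$, one of these values has $|\sin\psi|\le1/2$. Then $\omega>2\pi/3$, which is impossible. Hence $s=2$, and $\operatorname{conv}V$ is the octahedron, cuboctahedron or icosidodecahedron, for $G=T,O,I$ respectively. The edges of these solids join the pairs of vertices at angles $90^\circ,60^\circ,36^\circ$ respectively.

The orders $p\le q$ of the two elements taking $v$ to $w$ satisfy
$$\cos^2(\pi/p)+\cos^2(\pi/q)=\cos^2(\theta/2)<1.$$
Thus $p=3$, and $\theta=90^\circ,60^\circ,36^\circ$ for $q=3,4,5$. So $vw$ is an edge of the hull unless $\theta=90^\circ$ and $G\ne T$.

In that case $vw$ meets an axis of order 4 or 5, contrary to Lemma 1. Indeed, for $O$ it is a diagonal of a square of the cuboctahedron. For $I$, the perpendicular twofold axes through $v$ and $w$ can be taken as coordinate axes of the standard icosahedron, which has a vertex in each open quadrant of each coordinate plane. ∎

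**Proposition 3.** *If the vertex stabilizers are nontrivial, then radial projection $P\to S^2$ is a homeomorphism.*

*Proof.* Cut off a vertex $v$ by a nearby plane perpendicular to the axis $0v$, meeting the axis at $o$. The section of $P$ is a simple closed polygon $L$, bounding a closed disc $D$ in the plane. The corners of $L$ correspond to the edges at $v$.

The group $G_v$ rotates $D$ about $o$, so $o\in D$ by Brouwer's fixed point theorem. Also $o\notin L$, since by Lemma 1 the segment $ov$ cannot lie in $P$. By Lemmas 1 and 2, every corner $x$ of $L$ is of at least one of two kinds:

- *transversal*: its two sides lie strictly on opposite sides of the line $ox$;
- *extreme*: it is a vertex of $\operatorname{conv}D$.

We claim that $D$ is star-shaped about $o$. Otherwise some shortest path in $D$ starting at $o$ has a first bend $x$. This is a reflex corner, so it is not extreme. The exterior angle at $x$ lies within the bend, since otherwise the path could be shortened. Both sides at $x$ therefore lie in one closed half-plane bounded by $ox$. So $x$ is not transversal either, a contradiction.

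No side of $L$ lies on a line through $o$. Both ends of such a side would be extreme, so the side would be the whole intersection of that line with $\operatorname{conv}D$, and would contain $o$.

Hence each ray from $o$ in the plane meets $L$ exactly once. So each half-plane bounded by the axis meets the union of the faces at $v$ in a single segment from $v$, not along the axis. Radial projection is therefore injective on this union. As this holds for every $v$, the projection is a locally injective map of closed surfaces, hence a covering. Since $S^2$ is simply connected and $P$ is connected, it is a homeomorphism. ∎

Theorem A follows from Proposition 3 and the theorem of Gévay, Schulte and Wills.

## 3. Theorem B: necessity

Let $T$ act vertex-transitively on a polyhedron $P$ of genus at least 2. By Proposition 3 there are 12 vertices, none on an axis. Signed permutations normalize $T$, so we may assume that $A=(a,b,c)$ is a vertex with
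$$0\le a\le b\le c.$$

We first triangulate $P$ equivariantly, without new vertices. A face stabilizer is cyclic of order at most 3. If it is nontrivial, draw the diagonal or triangle spanned by one of its vertex orbits in the face. The remaining pieces are permuted freely, so they can be triangulated orbit by orbit. In Section 4 we will see that no diagonal was actually added.

### Edges and faces

Every segment between two vertices is $T$-equivalent to one joining $A$ to $gA$, where $g\neq1$ is determined up to inversion.

The three half-turns give three orbits of six segments, which we call *axial*. They are represented by $AA'$, $BB'$ and $CC'$.

The four subgroups of order 3 give four orbits of twelve segments, which we call *classes*. Each class consists of the sides of an orbit of four equilateral triangles, called *caps*.

| class | axis of the cap at $A$ | its other two vertices |
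|---|---|---|
| 1 | $(1,1,1)$ | $B,\ C$ |
| 2 | $(-1,1,1)$ | $(-b,c,-a),\ C'$ |
| 3 | $(1,-1,1)$ | $B',\ (c,-a,-b)$ |
| 4 | $(1,1,-1)$ | $(b,-c,-a),\ (-c,a,-b)$ |

Every triangle other than a cap has trivial stabilizer.

No face has two axial sides. If one did, it and its images under the three half-turns would close up into a tetrahedron, whereas $P$ is a connected surface with 12 vertices. Call a face with one axial side a *bridge*, and call the vertex opposite that side its *apex*. Each orbit of axial edges carries exactly one orbit of bridges. Lemma 1 gives:

> $(*)$ A face meeting a threefold axis is a cap. A face meeting a coordinate axis is a bridge whose axial side is reversed by the half-turn about that axis.

### Step 1: counting

Suppose $P$ has $m\le4$ classes of edges, $n$ orbits of bridges, $k$ orbits of caps and $t$ orbits of other faces. Each edge lies in two faces. So each class present is *used* exactly twice, where a cap orbit uses its class once, and any other face orbit uses one class for each non-axial side. Thus
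$$2m=k+2n+3t.$$
Every vertex has degree $2m+n$. Hence $\chi(P)=12-2(2m+n)$, and the genus hypothesis says that
$$2m+n\ge7.$$

The quotient $P/T$ is a closed connected orientable surface. Subdividing axial edges at their midpoints gives
$$\chi(P/T)=(1+n)-(m+n)+(k+n+t)=1+\frac{k-t}{2}.$$
This number is even and at most 2.

Each threefold axis crosses $P$ exactly $k$ times, so $k$ is even. Hence $t$ is even, and $m\le4$ gives $t\in\{0,2\}$.

Suppose $t=2$. Then $k+2n\le2$ and $k/2$ is even, so $k=0$. The threefold axes now miss $P$, so $0$ lies outside the solid. The positive third coordinate axis crosses $P$ exactly $n$ times, so $n$ is even. This gives $n=0$ and $m=3$, contradicting $2m+n\ge7$.

Therefore $t=0$, and the three displayed relations give
$$k=2,\qquad m=n+1,\qquad n\ge2. \tag{1}$$

### Step 2: which caps and bridges can occur

Put
$$Q(x,y,z)=x^2+y^2+z^2-xy-yz-zx.$$
This is positive unless $x=y=z$.

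**Lemma 4.** *Caps of class 4 are not faces. If caps of class 3 are faces, then $b^2<ac$.*

*Proof.* The coefficients in the identity
$$(z^2-xy)\,(x,y)+(x^2-yz)\,(y,z)+(y^2-zx)\,(z,x)=(0,0) \tag{2}$$
sum to $Q$. If they are all nonnegative, the cap with vertices $(x,y,z)$, $(y,z,x)$, $(z,x,y)$ meets the third coordinate axis, which $(*)$ forbids.

Up to reflection in a coordinate plane, the caps of classes 4 and 3 at $A$ have this form, with $(x,y,z)=(a,b,-c)$ and $(a,-b,c)$ respectively. For class 4 the coefficients are $c^2-ab$, $a^2+bc$, $b^2+ac$, all nonnegative. For class 3 they are $c^2+ab$, $a^2+bc$, $b^2-ac$. ∎

**Lemma 5.** *A bridge on $BB'$ or $CC'$ has apex $A$ or $A'$.*

*Proof.* We show that a bridge on $UU'$, where $U=(x,y,z)$ with $|x|\le y$ and $0\le z\le y$, has apex $(z,x,y)$ or $(z,x,y)'$. This applies directly to $U=B$. It applies to $C$ after exchanging the first two coordinates.

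The midpoint $M=(0,0,z)$ lies on $P$, so $z>0$. Up to the half-turn $X\mapsto X'$, there are three other candidates for the apex $W$.

*Case $W=(y,z,x)$.* We have
$$(y-z)\,U+(y-x)\,W+\frac{Q(x,y,z)}{z}\,M=(y^2-xz)\,(1,1,1).$$
The coefficients on the left are nonnegative, and the last is positive. So the bridge meets a threefold axis, contrary to $(*)$.

*Case $W=(-y,z,-x)$.* Changing the sign of the first coordinate gives the previous case, with $-x$ in place of $x$.

*Case $W=(-z,x,-y)$.* Since $|xz/y|\le y$, the edge $UU'$ contains a point $N$ with second coordinate $-xz/y$. Then $yN+zW$ lies on the first coordinate axis. So the bridge meets that axis, contrary to $(*)$. ∎

By the table, a bridge on $BB'$ uses the classes $\{1,3\}$, and a bridge on $CC'$ uses $\{1,2\}$. A bridge $AA'X$ uses the classes of $AX$ and $AX'$, which are $\{1,3\}$, $\{1,2\}$, $\{2,4\}$ or $\{3,4\}$.

So class 4 could be used at most once, and is therefore absent. By (1), $m=3$ and $n=2$. Both bridge orbits use class 1, so the two cap orbits have classes 2 and 3. It follows that one bridge orbit uses $\{1,2\}$ and the other uses $\{1,3\}$. In particular, $AB'$ is an edge. Lemma 4 gives
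$$b^2<ac,\qquad\text{and hence}\qquad 0<a\le b<c.$$

### Step 3: $CC'$ is not an edge

Put
$$r=\frac{b-a}{c-b},\qquad R=\frac{c^2-ab}{bc-a^2},\qquad e=\frac{ac-b^2}{bc-a^2}.$$
Since $2b<2\sqrt{ac}\le a+c$, we have $0\le r<1$. Then $c(c-b)>a(b-a)$, which says that $R>1$. Also $0<e\le1$, because $a\le b$. So all coefficients are nonnegative in
$$(R+r)\,A+2B'=(R-r)\,A'+(1+r+e)\,C+(1+r-e)\,C'.$$
In the first two coordinates this identity is (2) for $(a,b,c)$. In the third it is the definition of $r$.

The coefficients on the two sides have the same positive sum. Hence the edge $AB'$ meets the triangle $A'CC'$, with which it shares no vertex. That triangle is therefore not a face. By Lemma 5, $CC'$ is not an edge.

The axial edges are thus the orbits of $AA'$ and $BB'$. The bridges on $BB'$ form the orbit of $ABB'$ and use $\{1,3\}$. The bridges on $AA'$ must then use $\{1,2\}$, so they form the orbit of $AA'C$. Hence the triangulated polyhedron is $P(a,b,c)$.

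Finally, if $a=b$, the class 2 cap at $A$ and the class 3 cap at $A'$ would be distinct faces with the same centre $\frac c3(-1,1,1)$. So $a<b$.

## 4. Theorem B: existence and conclusion

### A family of star-shaped spheres

For $U=(x,y,z)$, let $S(U)$ consist of the $T$-images of the triangles
$$\{U,(y,z,x),(z,x,y)\},\qquad \{U,(-y,z,-x),(-z,-x,y)\},\qquad \{U,U',(z,x,y)\}.$$
For $U_0=(0,1,\frac{1+\sqrt5}2)$ this is the boundary of the regular icosahedron. In general, regard $S(U)$ as the image of $S(U_0)$ under the simplicial map $gU_0\mapsto gU$, $g\in T$.

The determinants of the three vertex triples are, up to sign,
$$(x+y+z)\,Q(x,y,z),\qquad (-x+y+z)\,Q(-x,y,z),\qquad 2z(yz-x^2).$$
None vanishes on the connected region
$$\Omega=\{y>0,\ z>0,\ x^2<yz\},$$
which contains $U_0$. By continuity, for every $U\in\Omega$ the simplicial map followed by radial projection has degree one and preserves the orientation of every triangle. It is thus a branched covering of degree one, hence a homeomorphism. So $S(U)$ is an embedded sphere.

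### Gluing two of them

Let $0<a<b$ and $b^2<ac$. Then $b<c$, and both $A$ and $B$ lie in $\Omega$. The spheres $S(A)$ and $S(B)$ have the same set $V$ of 12 vertices.

- $S(A)$ consists of the caps of classes 1 and 2 and the orbit of $AA'C$.
- $S(B)$ consists of the caps of classes 1 and 3 and the orbit of $ABB'$.

We claim that $S(A)$ is the boundary of $\operatorname{conv}V$. Since $0<a<b<c$, the functions $x+y+z$, $-x+y+z$ and $z$ attain their maxima on $V$ exactly at the vertices of the class 1 cap at $A$, the class 2 cap at $A$, and $AA'$, respectively. So all 30 edges of $S(A)$ are edges of the hull. A convex polytope with 12 vertices has at most 30 edges, and equality forces 20 triangular facets. The icosahedral graph has only 20 triangles, which proves the claim.

A segment or triangle spanned by vertices of a simplicial polytope is either a face of it or has its relative interior in the interior of the polytope. Hence $S(B)$ meets $S(A)$ exactly in their common simplices. These make up the four caps of class 1, which are pairwise disjoint.

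Removing the interiors of these caps from $S(A)\cup S(B)$ leaves $P(a,b,c)$. It therefore consists of two spheres, each with four holes, glued along the boundaries of the holes and otherwise disjoint. This is an embedded closed surface of genus 3 on which $T$ is vertex-transitive. It has $2\cdot16=32$ triangles and 48 edges, so every vertex has degree 8. Its combinatorial type does not depend on $(a,b,c)$. By Theorem A, its full symmetry group is $T$.

### No diagonal was added

A diagonal added in Section 3 passes through the relative interior of an original face. So it is not an edge of the hull, and its two triangles are coplanar. Up to symmetry, the only edges of $P(a,b,c)$ that are not hull edges are $BB'$ and $AB'$.

The triangles at $BB'$ are $ABB'$ and $A'BB'$. They are not coplanar, because the horizontal lines $AA'$ and $BB'$ have different heights and, as $b^2\ne ac$, different directions.

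The triangles at $AB'$ are $ABB'$ and the cap in the plane $x-y+z=a-b+c$. This plane does not contain $B$, because $b\ne c$.

Thus the original polyhedron was already $P(a,b,c)$. This completes the proof of Theorem B. ∎
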